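# Momentum-space engineering of Bose–Einstein condensates with a linear number of pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many standing-wave pulses are needed to shape the momentum distribution of a Bose–Einstein condensate. We use the model of Edwards *et al.*, in which pulse areas are bounded and intervals are at most one Talbot time. Every symmetric superposition of the diffraction orders $|m|\le M$, with prescribed populations and phases, can be prepared to error $\epsilon$ by $O(M\ln^{12}(1/\epsilon))$ pulses. At fixed accuracy the linear growth in $M$ is optimal. Even pulse areas that grow polynomially with $M$ can save at most a logarithmic factor.

## I. Introduction

Short standing-wave pulses are a standard tool for splitting a condensate in an atom interferometer. Edwards, Benton, Heward and Clark [1] derived the momentum amplitudes produced by $N$ such pulses, extending a two-pulse theory tested in a temporal Talbot experiment [2]. They then fitted two- and three-pulse sequences to eight target distributions. The fits deteriorate at higher orders: three pulses put 97.5% of the atoms into $\pm4\hbar k_L$, but only 79.7% into $\pm8\hbar k_L$. This leaves open how many pulses a general target requires.

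Numerical optimization has produced efficient beam splitters [3–5] and many other momentum states [6,7]. The same alternation of modulation and free flight has been studied for electron sidebands [8]. Fast control of a kicked rotor has been demonstrated numerically when the kicks contain many adjustable spatial harmonics [9]. On the mathematical side, Boscain *et al.* [10] proved that a modulated standing wave can steer any even state arbitrarily close to any other. Small-time controllability is known with additional potentials of unrestricted strength [11]. Reachability is therefore established. We know of no earlier guarantee, however, that a number of pulses proportional to the number of populated orders suffices.

We prove such a guarantee. Let $|m\rangle$ have momentum $2m\hbar k_L$, and call a state *symmetric* if its components on $|m\rangle$ and $|-m\rangle$ agree. Standing waves acting on $|0\rangle$ produce only symmetric states. Following Ref. [1], an *admissible* sequence has areas $0\le\alpha_j\le\alpha_{\max}$ and intervals $0\le\beta_j\le1$ in units of the Talbot time.

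**Main result.** *There is an absolute constant $C$ with the following property. Let $M\ge1$, $\alpha_{\max}>0$ and $0<\epsilon\le1/3$. For every normalized symmetric state $\varphi$ supported on $|m|\le M$, some admissible $N$-pulse sequence $U$ satisfies $\|U|0\rangle-\varphi\|\le\epsilon$, up to an overall phase, with*

$$N\le C\,(1+\alpha_{\max}^{-1})\,M\,\ln^{12}(1/\epsilon).\tag{1}$$

In particular, take $\varphi_m=\sqrt{P_m}$ for any symmetric distribution $P_m$ on these orders. The amplitudes $A_m=\langle m|U|0\rangle$ then obey $\sum_m|P_m-|A_m|^2|\le2\epsilon$, so the least-squares cost of Ref. [1] is at most $4\epsilon^2$.

Section II sets up the model and analyzes trains of weak pulses. Section III shows that one such train, placed between two strong pulses, acts on all orders at once. Section IV iterates this step to prove Eq. (1). Section V gives lower bounds, and Section VI concludes. Three Bessel-function estimates are derived in the Appendix.

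## II. Pulse-sequence theory

Throughout, $C$ and $c$ denote positive absolute constants that may change from line to line. Numbered constants are fixed.

### A. Pulses and intervals

Put $x=2\mathbf k_L\cdot\mathbf r$, $|n\rangle=e^{inx}$ and $p|n\rangle=n|n\rangle$, with measure $dx/2\pi$. In the model of Ref. [1], a pulse of area $\alpha$ and an interval $\beta=t/2\pi$ act as

$$K(\alpha)=e^{i\alpha\cos x},\qquad F(t)=e^{-itp^2},\tag{2}$$

where $\langle m|K(\alpha)|n\rangle=i^{m-n}J_{m-n}(\alpha)$.

It is convenient to allow all real $\alpha$ and $t$. We call a finite product of such factors a *word*. Its *area* is $\sum_j|\alpha_j|$, and its *cost* is its area plus its number of pulses. The inverse of a word has the same area and cost.

Every word can be made admissible. Negative intervals are removed by $F(t+2\pi)=F(t)$, and negative areas by $K(-\alpha)=F(\pi)K(\alpha)F(\pi)$. A large pulse splits into $\lceil\alpha/\alpha_{\max}\rceil$ pulses spaced by one Talbot time. A word of cost $S$ therefore needs at most $(1+\alpha_{\max}^{-1})S+1$ admissible pulses, counting a pulse of zero area to close the last interval.

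### B. Spreading in momentum

For symmetric $v$ and $\kappa\ge0$ define

$$\|v\|_\kappa^2=\|e^{\kappa p}v\|^2=\sum_n\cosh(2\kappa n)|v_n|^2 .$$

This norm increases with $\kappa$. Conjugation by $e^{\kappa p}$ turns $\cos x$ into $\cosh\kappa\cos x+i\sinh\kappa\sin x$. Hence, for a word $U$ of area $a$,

$$\|Uv\|_\kappa\le e^{a\sinh\kappa}\|v\|_\kappa,\qquad \|\Pi_{>B}v\|\le\sqrt2\,e^{-\kappa B}\|v\|_\kappa,\tag{3}$$

where $\Pi_{>B}$ projects onto $|n|>B$.

### C. Effect of a weak-pulse train

Consider a hopping operator with finitely many complex amplitudes $h_n$,

$$H=\sum_{n\ge0}h_n\big(|n+1\rangle\langle n|+|-n-1\rangle\langle-n|\big)+\text{h.c.},\tag{4}$$

and put $h=\max|h_n|$. Let $V(t)=F(-t)\cos x\,F(t)$. The operator norms obey $\|H\|_\kappa\le2h\cosh\kappa$ and $\|V(t)\|_\kappa\le\cosh\kappa$.

Since $\langle n+1|V(t)|n\rangle=e^{i(2n+1)t}/2$, each bond has its own frequency, as in momentum-space lattices [12]. Thus

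$$H=\int_0^{2\pi}u(t)V(t)\frac{dt}{2\pi},\qquad u(t)=4\,\mathrm{Re}\sum_nh_ne^{-i(2n+1)t}.$$

Parseval's identity gives

$$\lambda\equiv\int_0^{2\pi}|u|\frac{dt}{2\pi}\le\Big(8\sum_n|h_n|^2\Big)^{1/2}.\tag{5}$$

We discretize by Campbell's random product formula [13], whose error on a fixed state is independent of dimension [14]. Draw $t_1,\dots,t_L$ independently with density $|u|/2\pi\lambda$. Set $X_j=\lambda\,\mathrm{sgn}[u(t_j)]V(t_j)$, so that $\mathbb EX_j=H$. Define

$$T_j=e^{iX_j/L}\cdots e^{iX_1/L},\qquad \hat H=\frac1L\sum_{j=1}^LX_j,\qquad\sigma=\frac{\lambda}{\sqrt L}.$$

The *train* $T=T_L$ is a word with $L$ pulses and area $\lambda$. If $H=0$ we take $T=1$. Writing rms for the root mean square over the draws, we have for any fixed $v$

$$\mathrm{rms}\,\|(T-e^{iH})v\|\le\sqrt2\,\sigma\|v\|,\qquad \mathrm{rms}\,\|(\hat H-H)v\|\le\sigma\|v\|.\tag{6}$$

The second bound follows from independence. For the first, both $\mathbb Ee^{iX_j/L}$ and $e^{iH/L}$ lie within $\lambda^2/2L^2$ of $1+iH/L$. Telescoping gives $\|\mathbb ET-e^{iH}\|\le\sigma^2$, and expanding the squared norm gives the claim.

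We also need bounds for small $H$. Let $\delta\ge\max(2h,\sigma)$. Let $\|\cdot\|_*$ be any Hilbert norm in which $\|V(t)\|_*\le\gamma$ and $\|H\|_*\le\gamma\delta$, where $\gamma\ge1$ and $\gamma\delta\le1/6$. Then

$$\mathrm{rms}\,\|(T_j-1)v\|_*\le6\gamma\delta\|v\|_*,\tag{7}$$

$$\mathrm{rms}\,\|(T-1-i\hat H)v\|\le13\delta^2\|v\|.\tag{8}$$

To see this, write

$$T_j-T_{j-1}=\big[Q_j+iH/L+i(X_j-H)/L\big]T_{j-1},$$

where the Taylor remainder obeys $\|Q_j\|_*\le\gamma^2\sigma^2/L$. Applied to $v$, the last terms have conditional mean zero and so are orthogonal in mean square. The largest value $b$ of the left side of Eq. (7) therefore satisfies

$$b\le(\gamma^2\sigma^2+\gamma\delta+\gamma\sigma)(\|v\|_*+b)\le3\gamma\delta(\|v\|_*+b).$$

This proves Eq. (7). Subtracting $i\hat H$ replaces $T_{j-1}$ by $T_{j-1}-1$ in the last two terms. In the ordinary norm, where $\gamma=1$, this leaves at most $[\sigma^2+6\delta(\delta+\sigma)]\|v\|$, which proves Eq. (8).

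By Markov's inequality, a quantity exceeds three times its rms with probability at most $1/9$. A single train can thus satisfy any eight such bounds, each enlarged by a factor of three.

Climbing the ladder one bond at a time with these trains would prepare any target with $O(M^2/\epsilon^2)$ pulses. To do better we must drive all bonds together.

## III. Effect of a strong-pulse pair

### A. The correction step and its interpretation

We design the sequence backward, taking the target to $|0\rangle$. Let $r$ be the unwanted part of the current state, confined to $0<|k|\le B$. A strong pulse of area $\alpha\approx B/2$ spreads $|0\rangle$ over $|n|\lesssim\alpha$, where it overlaps the spread-out $r$. A weak train cancels part of $r$ by interference, and the strong pulse is then undone.

This step creates new unwanted components out to $|k|\approx2\alpha$. Suppose that $2\alpha$ exceeds $B$ by a fraction of order $\theta^2$. A sinusoidal kick concentrates atoms near its extreme momenta, so the overlap is of order $\theta$, which is much larger. The error therefore decays much faster than its bandwidth grows.

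The precise statement is as follows.

**Correction step.** *There are constants $0<c_0<1\le C_0$ with the following property. Let $0<\theta\le1/2$ and $\alpha\ge C_0\theta^{-5}$. Let $r$ be symmetric and supported on $0<|k|\le(2-\theta^2)\alpha$. Then there are a word $W$, of area at most $\alpha+C\sqrt\alpha$ and cost at most $C\alpha\theta^{-5}$, and an operator $H$ of the form (4), such that*

$$\big\|Wr+iHW|0\rangle\big\|\le(1-2c_0\theta)\|r\|,\tag{9}$$

$$h\le C\theta^{-3/2}\|r\|,\qquad\lambda\le C\sqrt\alpha\,h.\tag{10}$$

The rest of this section proves it. We may take $\|r\|=1$.

### B. Choice of the hopping amplitudes

Let $D$ multiply the orders $\pm(2j-1)$ and $\pm2j$ by a sign $s_j$, for $1\le j\le\alpha+1$, and fix all other orders. The signs and a time $\tau$ will be chosen below. Put

$$\chi=K(\alpha)|0\rangle,\qquad y=K(\alpha)F(\tau)Dr,$$

$$w_n=|\chi_n|^2+|\chi_{n+1}|^2,\qquad G_n=y_{n+1}^*\chi_n-y_n\chi_{n+1}^*.$$

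For $h_0=0$, expanding the norm and using symmetry gives

$$\|y+iH\chi\|^2\le1+4\sum_{n\ge1}\big[\mathrm{Re}(ih_nG_n)+|h_n|^2w_n\big].$$

Choose $h_n=iG_n^*/2w_n$ on a set $\mathcal S$ of bonds and $h_n=0$ elsewhere. Then

$$\|y+iH\chi\|^2\le1-\sum_{n\in\mathcal S}\frac{|G_n|^2}{w_n}.\tag{11}$$

We work in the window $\mathcal W=\{n:\alpha/4\le n\le(1-\theta^2/4)\alpha\}$. Let $\mathcal B$ be the set of $n$ for which $n$ or $n+1$ lies in $\mathcal W$, and let $e_k=\sqrt2\cos kx$. The Appendix shows that

$$\sum_{n\in\mathcal W}|\langle n|K(\alpha)e_k\rangle|^2\ge c\theta\qquad\text{for }1\le k\le(2-\theta^2)\alpha,\tag{12}$$

$$w_n\ge c\theta/\alpha\qquad\text{for }n\in\mathcal B,\tag{13}$$

$$\sum_n|\chi_n|^3\le C\alpha^{-1/2}.\tag{14}$$

### C. Averaging over the interval and the signs

Take $\tau$ uniform on $[0,2\pi]$ and the signs independent and uniform. Each $y_n$ contains only the strictly negative frequencies $-k^2$ in $\tau$. Hence $\mathbb E\,y_ny_{n+1}=0$, and with $J_n=J_n(\alpha)$,

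$$\mathbb E|G_n|^2=J_n^2\,\mathbb E|y_{n+1}|^2+J_{n+1}^2\,\mathbb E|y_n|^2 .$$

For $n\in\mathcal W$, the recurrence $J_{n-1}+J_{n+1}=(2n/\alpha)J_n$ shows that one of $|J_{n\pm1}|$ is at least $|J_n|/4$. Thus $J_{n-1}^2/w_{n-1}+J_{n+1}^2/w_n\ge1/17$. The average over $\tau$ also removes interference between different $e_k$, so Eq. (12) gives

$$\mathbb E\sum_{n\in\mathcal B}\frac{|G_n|^2}{w_n}\ge\frac1{17}\sum_{n\in\mathcal W}\mathbb E|y_n|^2\ge c\theta.\tag{15}$$

The signs prevent $y$ from concentrating on a few orders. Let $r^{(j)}$ be the part of $r$ that $s_j$ multiplies, and put $y^{(j)}=K(\alpha)F(\tau)r^{(j)}$. Since $r^{(j)}$ has at most four components, $\|y^{(j)}\|_{\ell^3}\le2\|r^{(j)}\|\,\|\chi\|_{\ell^3}$. Khintchine's inequality, followed by the triangle inequality in $\ell^{3/2}$, yields

$$\mathbb E\sum_n|y_n|^3\le C\sum_n\Big(\sum_j|y_n^{(j)}|^2\Big)^{3/2}\le C\Big(\sum_j\|y^{(j)}\|_{\ell^3}^2\Big)^{3/2}\le\frac C{\sqrt\alpha}.$$

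Put $Y_n^2=|y_n|^2+|y_{n+1}|^2$, so that $|G_n|^2\le w_nY_n^2$. Choose

$$\mathcal S=\{n\in\mathcal B:\ Y_n\le\Lambda/\sqrt\alpha\}.$$

The discarded bonds contribute at most $(\sqrt\alpha/\Lambda)\,\mathbb E\sum_nY_n^3\le C/\Lambda$ to Eq. (15). If $\Lambda$ is a large enough constant times $1/\theta$, half of that lower bound survives.

By Eq. (11), some choice of $\tau$ and the signs therefore gives $\|y+iH\chi\|\le1-c\theta$. Equation (13) gives $|h_n|\le Y_n/2\sqrt{w_n}\le C\theta^{-3/2}$. At most $\alpha$ bonds are driven, so Eq. (5) completes the proof of Eq. (10).

### D. Producing the signs with pulses

We have $D=e^{iH_D}$, where $H_D$ is of the form (4), with amplitude $\pi$ on bond $2j-1$ when $s_j=-1$ and zero on all other bonds. A train for $H_D$ has area at most $C\sqrt\alpha$.

By Eq. (6), some such train $R$ of length $\lceil C_1\alpha\theta^{-5}\rceil$ reproduces $D$ on both $|0\rangle$ and $r$ to within $C\theta^{5/2}/\sqrt{C_1}$. Set $W=K(\alpha)F(\tau)R$. Since $\|H\|\le C\theta^{-3/2}$,

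$$\big\|Wr+iHW|0\rangle\big\|\le1-c\theta+C\theta/\sqrt{C_1}.$$

A large $C_1$ gives Eq. (9), and $W$ has the stated area and cost.

## IV. Engineering an arbitrary symmetric state

For a normalized state let $\rho(\psi)=(1-|\langle0|\psi\rangle|^2)^{1/2}$. Starting from $\psi=\varphi$, we reduce $\rho$ by words $W^{-1}TW$. We discard overall phases, so that $\langle0|\psi\rangle\ge0$ before each step.

Linearizing about a path that leaves $|0\rangle$ and comes back is the idea of Coron's return method [15]. Tracking an error together with a stronger norm is the pattern of Nash–Moser iteration. Beauchard used both for Schrödinger control [16].

Let $\ell_0$ be a large absolute constant, fixed by the inequalities of Sec. IV B.

### A. Coarse design

We first reach $\rho\le\rho_0\equiv e^{-\ell_0}$ at cost $O(M)$. Suppose the cost so far is $S$ and $\rho(\psi)>\rho_0$. Let $\eta$ be a small constant multiple of $\rho_0^2$. By Eq. (3) with $\kappa=1$, we can choose $\alpha=C(M+S)$ so that

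$$\psi=\langle0|\psi\rangle\,|0\rangle+r+z,\qquad\|z\|\le\eta,\qquad\|r\|\ge\rho_0/2,$$

with $r$ supported on $0<|k|\le\alpha$.

Apply the correction step with $\theta=1/2$, and put $\tilde H=W^{-1}HW$. Squaring Eq. (9) gives $\mathrm{Re}\langle0|i\tilde H|r\rangle\ge c_0\|r\|^2/2$. Also $\mathrm{Re}\langle0|i\tilde H|0\rangle=0$ and $\|\tilde H\|\le C\|r\|$. For $s>0$ it follows that

$$\mathrm{Re}\langle0|e^{is\tilde H}|\psi\rangle\ge\langle0|\psi\rangle+\big(\tfrac12c_0s-Cs^2\big)\|r\|^2-\eta .$$

Fix a small constant $s$. By Eq. (6), a train of length $C\alpha/\eta^2$ reproduces $e^{isH}$ on $W\psi$ to within $\eta$. The step then raises $|\langle0|\psi\rangle|$ by at least $c\rho_0^2$, and multiplies $M+S$ by at most a constant. A bounded number of steps therefore reaches $\rho\le\rho_0$ with $S\le CM$.

### B. Fine design

Let $M_0=C_2M$ and $\kappa(\ell)=1/(M_0\ell^4)$. Consider the conditions

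$$\rho(\psi)\le e^{-\ell},\qquad\|\psi\|_{\kappa(\ell)}\le e^{\ell/10}.\tag{16}$$

For large $C_2$, Eq. (3) shows that the coarse design achieves them with $\ell=\ell_0$. We also require $C_2\ge C_0(10/c_0)^5$.

We claim that, for any $\ell\ge\ell_0$, a word of cost at most $CM\ell^{12}$ improves Eq. (16) from $\ell$ to $3\ell/2$. Set

$$\theta=\frac{c_0}{10\ell},\quad\delta=e^{-0.9\ell},\quad B_j=2M_0\ell^5(1+3\theta^2)^j,\quad j_*=\Big\lceil\frac{\ell}{c_0\theta}\Big\rceil .$$

Then $j_*=O(\ell^2)$, and $B_j\le3M_0\ell^5$ for $j\le j_*$. We construct states $\psi_j=\langle0|\psi_j\rangle|0\rangle+r_j+z_j$, with $r_j$ supported on $0<|k|\le B_j$, such that

$$\|r_j\|\le(1-c_0\theta)^je^{-\ell},\qquad\|z_j\|\le60(j+1)\delta^2.\tag{17}$$

For $\psi_0=\psi$ this follows from Eqs. (3) and (16). For $j\le j_*$, Eq. (17) implies $\|\psi_j-|0\rangle\|\le\sqrt2\rho(\psi_j)\le\delta$.

*Choice of the step.* Apply the correction step to $r_j$ with $\alpha=B_j/(2-\theta^2)\ge C_0\theta^{-5}$. The area $a$ of $W$ is at most $\alpha+C\sqrt\alpha\le\alpha(1+\theta^2/4)$. Therefore

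$$2a\sinh\kappa\le\kappa B_j(1+2\theta^2)\qquad\text{for }0\le\kappa\le\theta.\tag{18}$$

By Eq. (10), $2h\le\delta$, and a train for $H$ of length $O(\alpha\theta^{-5})$ has $\sigma\le c_0\theta\|r_j\|/3\le\delta$.

Put $\kappa'=\kappa(3\ell/2)\le\theta$ and $\|v\|_*=\|W^{-1}v\|_{\kappa'}$. Since $\kappa'B_j\le0.6\ell$, Eqs. (3) and (18) allow us to take $\gamma=e^{0.7\ell}$ for this norm.

Define $\psi_{j+1}=W^{-1}TW\psi_j$ and $g=iW^{-1}\hat HW|0\rangle$. We apply the second bound of Eq. (6) and Eq. (8) to $W|0\rangle$. We apply Eq. (7) to $W(\psi_j-|0\rangle)$ in the ordinary norm, and to $W\psi_j$ in $\|\cdot\|_*$. One train satisfies all four bounds within a factor of three. Together with Eq. (9), they give

$$\|r_j+g\|\le(1-c_0\theta)\|r_j\|,\tag{19}$$

$$\|\psi_{j+1}-\psi_j-g\|\le(39+18)\delta^2,\tag{20}$$

$$\|\psi_{j+1}\|_{\kappa'}\le(1+18e^{-0.2\ell})\|\psi_j\|_{\kappa'}.\tag{21}$$

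*Bandwidth of the correction.* Equations (3) and (18) with $\kappa=\theta$ give

$$\|\Pi_{>B_{j+1}}g\|\le2\lambda e^{-\theta^3B_j}\le Ce^{-1/(2\theta^2)}\le\delta^2.\tag{22}$$

Here we used $\lambda\le C\sqrt{B_j}$ and $\theta^3B_j\ge\max(B_j^{2/5},\theta^{-2})$, which follows from $B_j\ge\theta^{-5}$. Let $r_{j+1}$ be the part of $r_j+g$ on $0<|k|\le B_{j+1}$. Equations (19), (20) and (22) then give Eq. (17) for $j+1$.

*End of the stage.* After $j_*$ steps,

$$\rho\le e^{-2\ell}+C\ell^2e^{-1.8\ell}\le e^{-3\ell/2}.$$

By Eq. (21), $\|\psi_{j_*}\|_{\kappa'}\le2e^{\ell/10}\le e^{3\ell/20}$. The cost is $O(j_*\alpha\theta^{-5})=O(M\ell^{12})$, which proves the claim. None of the largeness conditions imposed on $\ell$ depends on $M$ or $C_2$, so $\ell_0$ can be fixed first.

### C. Total number of pulses

Repeat the fine design until $\sqrt2e^{-\ell}\le\epsilon$. The stage costs form a geometric series with sum $O(M\ln^{12}(1/\epsilon))$. The resulting word takes $\varphi$ to within $\epsilon$ of $|0\rangle$, up to a phase. Inverting it and making it admissible as in Sec. II A proves Eq. (1).

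## V. Minimum number of pulses

### A. Bounded pulse areas

Since $K(-\alpha)pK(\alpha)=p-\alpha\sin x$, every admissible sequence obeys $\|pU|0\rangle\|\le N\alpha_{\max}$.

Reference [1] considers two families of targets: equal populations in $\pm M$, and equal populations in all $|m|\le M$. Both have at least half their weight in $|m|\ge M/2$. If $\sum_m|P_m-|A_m|^2|\le1/2$, the prepared state has at least a quarter of its weight there. Hence

$$N\ge\frac{M}{4\alpha_{\max}}.\tag{23}$$

For fixed $\alpha_{\max}$ and fixed $\epsilon\le1/4$, Eqs. (1) and (23) show that the minimum number of pulses is $\Theta(M)$. This holds for both families and for the worst-case target.

### B. Large pulse areas

Suppose that $N$ pulses can match every symmetric distribution on $|m|\le M$ with $\sum_m|P_m-|A_m|^2|\le\epsilon\le1/16$. Then

$$N\ge c\,\frac{M\ln(1/\epsilon)}{\ln[M(1+\alpha_{\max})/\epsilon]}.\tag{24}$$

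To show this we use a standard covering argument. We may assume $N\le M$. Put $a=N\alpha_{\max}$. Equation (3) with $\kappa=1/(1+a)$ gives $\|p^2\psi\|\le C(1+a)^2$ throughout the sequence. The derivative of the final state with respect to any area or interval is therefore at most $C(1+a)^2$ in norm. A grid of at most $[CN(1+a)^3/\epsilon]^{2N}$ sequences thus reproduces every reachable distribution to within $\epsilon$.

The target coordinates $P_m+P_{-m}$, for $1\le m\le M$, fill a simplex of volume $1/M!$. It must be covered by the $\ell^1$ balls of radius $2\epsilon$ around the grid outputs, each of volume $(4\epsilon)^M/M!$. So

$$2N\ln[CN(1+a)^3/\epsilon]\ge M\ln\frac1{4\epsilon},$$

which implies Eq. (24).

## VI. Conclusion

Within the model and parameter ranges of Ref. [1], every symmetric momentum state can be engineered with a number of pulses linear in its highest order and polylogarithmic in the inverse error. The linear dependence cannot be improved for bounded areas. Areas polynomial in $M$ still require $\Omega(M/\ln M)$ pulses in the worst case.

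These are scaling results. The constant in Eq. (1) is very large and the exponent 12 has not been optimized, so numerical design remains the practical choice for a few low orders. The sequences may last up to $N$ Talbot times, and the model requires interactions and the separation of the diffracted clouds to be negligible over that period. The optimal dependence on $\epsilon$, and the shortest duration compatible with a linear pulse count, remain open.

## Appendix

Here we derive Eqs. (12)–(14).

**Population in the window.** Let $f(\xi)=\int\hat f(s)e^{is\xi}ds$ be smooth and compactly supported. We have exactly

$$K(-\alpha)e^{isp/\alpha}K(\alpha)e^{ikx}=e^{isk/\alpha}e^{i\alpha[\cos(x+s/\alpha)-\cos x]}e^{ikx}.$$

Taylor's theorem then gives

$$\big\|K(-\alpha)f(p/\alpha)K(\alpha)e^{ikx}-f(k/\alpha-\sin x)e^{ikx}\big\|\le\frac1{2\alpha}\int s^2|\hat f|\,ds.\tag{A1}$$

We use plateau functions $0\le f\le1$ whose edges are rescaled copies of a fixed smooth step, of width at least $\theta^2/8$. The right side of Eq. (A1) is then at most $C\theta^{-4}/\alpha\le C\theta/C_0$.

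Take $f$ supported in $[1/4,1-\theta^2/4]$ and equal to one on $[1/3,1-\theta^2/2]$, and put $\nu=k/\alpha$. Apply Eq. (A1) to both exponentials in $e_k$. The real part of the resulting approximation is $[f(\nu-\sin x)+f(-\nu-\sin x)]\cos(kx)/\sqrt2$. Since $f\ge0$,

$$\|f(p/\alpha)K(\alpha)e_k\|\ge2^{-1/2}\|f(\nu-\sin x)\cos kx\|-C\theta/C_0.\tag{A2}$$

Now $f(\nu-\sin x)=1$ whenever $\nu-1+\theta^2/2\le\sin x\le\nu-1/3$. For $\nu\le4/3$ this holds on an $x$ interval of length $1/2$. For $4/3<\nu\le2-\theta^2$ it holds on $|x-\pi/2|\le\theta$. In either case we have an interval $I$ with $|I|\ge\theta$ and $k|I|\ge1/2$, so $\int_I\cos^2kx\,dx\ge c\theta$. For large $C_0$, the right side of Eq. (A2) is at least $c\sqrt\theta$. This proves Eq. (12).

**Population on a bond.** Take instead a plateau that vanishes for $\xi\le1-\theta^2/4$ and equals one on $[1-\theta^2/8,1]$. Then $f(-\sin x)=1$ on $|x+\pi/2|\le\theta/2$. Equation (A1) with $k=0$ gives

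$$\sum_{j>(1-\theta^2/4)\alpha}J_j^2\ge c\theta.\tag{A3}$$

Let $\Delta_j=J_j^2-J_{j-1}J_{j+1}$. The three-term recurrence gives the classical identity $\Delta_{j-1}-\Delta_{j+1}=4jJ_j^2/\alpha^2$. Summing over $j>n$ and using the recurrence again, we find for $1\le n\le\alpha-1$

$$\frac4{\alpha^2}\sum_{j>n}jJ_j^2=\Delta_n+\Delta_{n+1}=2w_n-\frac{2(2n+1)}\alpha J_nJ_{n+1}\le4w_n .$$

Together with Eq. (A3), this proves Eq. (13).

**Third moment.** We use Krasikov's bound [17], $|\alpha^2-n^2+\tfrac14|^{1/4}|J_n(\alpha)|<\sqrt{2/\pi}$ for $n\ge1$, and Landau's bound [18], $|J_n(\alpha)|\le C\alpha^{-1/3}$ for $n\ge0$. By Landau's bound, the terms with $n=0$ or $||n|-\alpha|\le2$ contribute at most $C/\alpha$ to $\sum_n|J_n|^3$. By Krasikov's bound, the others contribute at most

$$C\int_0^\infty|\alpha^2-\xi^2|^{-3/4}d\xi\le C\alpha^{-1/2}.$$

This proves Eq. (14).
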